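\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pat}{\operatorname{Pat}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\bK}{\mathbf K}
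\newcommand{\bV}{\mathbf V}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gd}{\mathfrak d}
\newenvironment{PROOF}[1]
 {\begin{proof}\renewcommand{\qedsymbol}{$\square_{\ref{#1}}$}}{\end{proof}}

\begin{document}

\title{An $\aleph_1$ generated ultrafilter when all $P$-points are large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove it consistent that $\gu=\aleph_1$, that there is a selective ultrafilter, and that every $P$-point has character $2^{\aleph_0}$, which may be arbitrarily large. This answers a question of Dow. More generally, the least character of a $P$-point and the continuum can be prescribed separately while $\gu=\aleph_1$. The small ultrafilter comes from a preservation theorem: under $\diamondsuit_{\aleph_1}$, a single ultrafilter survives every ccc ${}^\omega\omega$-bounding forcing that has a certain compactness property.
\end{abstract}

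\maketitle

\section{Introduction}

All ultrafilters in this paper are non-principal and live on $\omega$. An ultrafilter $D$ is a \emph{$P$-point} if each countable subfamily of $D$ has a pseudo-intersection in $D$. The \emph{character} $\chi(D)$ is the least size of a base of $D$, and $\gu$ is the least character of an ultrafilter; see \cite{Bl} for background. The usual way to make $\gu$ small is to produce a $P$-point of small character, and there are reasons for this.

\begin{fact}[Small character and $P$-points]\label{a1}\
\begin{enumerate}[(A)]
\item An ultrafilter of character less than $\gd$ is a $P$-point \cite{Ke,Bl}.
\item The principle $\diamondsuit(\mathfrak r)$ gives a $P$-point of character $\aleph_1$. It holds when $\mathfrak r=\aleph_1$ in the standard countable support iterations of Borel forcings \cite{MHD}.
\item Preservation of a $P$-point passes to limits of countable support iterations of proper forcings \cite{BS}.
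\end{enumerate}
\end{fact}

So one might expect that if $P$-points exist at all, one of them has character $\gu$. In \cite{Sh}, Shelah constructed $\aleph_1$ generated ultrafilters with no $P$-point below them in the Rudin--Keisler order, as a step towards a theory of small ultrafilters that does not rest on $P$-points. He recorded the following problem \cite[Question~1.5]{Sh}, noting that his methods did not reach it.

\begin{question}[A.~Dow]\label{a2}
Can $\gu=\aleph_1$ hold in a model that has $P$-points, none of which has character $\aleph_1$?
\end{question}

By \ref{a1}(A), such a model satisfies $\gd=\aleph_1<2^{\aleph_0}$. Its $P$-points can therefore come neither from Ketonen's construction under $\gd=2^{\aleph_0}$ nor from preserving a $P$-point of a model of CH. Models of $\gd=\aleph_1<2^{\aleph_0}$ may have no $P$-points at all \cite{CG}. Dow and Guzm\'an \cite{DG} construct $P$-points after adding fewer than $\aleph_\omega$ random reals to a model of CH, but adding $\aleph_2$ random reals makes $\gu>\aleph_1$.

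We answer Question~\ref{a2} positively, with no bound on the continuum.

\begin{theorem}\label{main}
Assume $\diamondsuit_{\aleph_1}$. Let $\aleph_1\le\kappa\le\mu$ be cardinals with $\kappa^{\aleph_0}=\kappa$ and $\mu^{\aleph_1}=\mu$. In some forcing extension that preserves cofinalities:
\begin{enumerate}[\rm(a)]
\item $\gu=\gd=\aleph_1$ and $2^{\aleph_0}=\mu$;
\item there is a selective ultrafilter of character $\kappa$;
\item every $P$-point has character at least $\kappa$.
\end{enumerate}
\end{theorem}

Over $\mathbf L$, any $\kappa=\mu$ of cofinality greater than $\aleph_1$ is allowed. Then $\gu=\aleph_1$, selective ultrafilters exist, and all $P$-points have character $2^{\aleph_0}$. The main points of the proof are these.

\begin{enumerate}[(A)]
\item A $\sigma$-closed forcing adds a ccc ${}^\omega\omega$-bounding forcing $\bbP$, which resembles a product of $\mu$ tree forcings.
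\item Each $P$-point of the final model leaves a trace in the intermediate model, and many coordinates of $\bbP$ are devoted to splitting that trace.
\item The $\sigma$-closed forcing also adds \emph{guides}. They allow one selective ultrafilter to extend to a selective ultrafilter, however often it is split.
\item A partition lemma shows that $\bbP$ belongs to a class of forcings which we call \emph{tame}.
\item Under $\diamondsuit_{\aleph_1}$ there is an ultrafilter preserved by all tame forcings. It can thus be chosen after $\bbP$ is known.
\end{enumerate}

Section~2 proves (E), and Section~3 contains the partition lemma. The $\sigma$-closed forcing is studied in Sections~4 and~5, and $\bbP$ in Section~6. The $P$-points are treated in Section~7.

\begin{remark}
Several ingredients adapt earlier ideas. The ultrafilter of Section~2 is a variant of those in \cite[\S3]{Sh}, with limits of filters in place of well founded trees. Splitting a filter by a bounding forcing whose free levels lie in the filter goes back to Grigorieff and Shelah; compare \cite{FSZ} and the model of $\mathfrak r<\gu$ in \cite{GS}. Thinning a fusion forcing to a ccc one is due to Jensen \cite{Je}. Generic sequences that decrease modulo finite are used for this in \cite{DS}, and a $\sigma$-closed preparation adds a long ccc forcing in \cite{GKSW}. Lemma~\ref{e3} is a relative of Laver's theorem on infinite products of perfect trees \cite{La}. Its proof uses idempotent ultrafilters in the manner of Galvin and Glazer, and the block argument familiar from \cite{Ta}. Observation~\ref{b4}(1) is essentially in \cite{BJP}.
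\end{remark}

\section{An ultrafilter from iterated limits of filters}

\begin{notation}
Filters and ideals on $\omega$ are proper, and contain the cofinite and the finite sets respectively. ``Almost all'' means all but finitely many, and ``$D$-most'' means on a set in $D$. We write $X^1=X$, and $X^0$ for the complement of $X$. In a forcing notion, $p\le q$ means that $q$ is stronger. If $F$ is a filter in the ground model, ``$X\in F$'' in an extension means that $X$ includes a member of $F$.
\end{notation}

\begin{definition}\label{b2}
A forcing $\bbQ$ is \emph{tame} if it is ccc, ${}^\omega\omega$-bounding, and has the following \emph{cluster property}. For every ultrafilter $D$, name $\dot X$ for a subset of $\omega$, and $p\in\bbQ$, there are $q\ge p$ and $i<2$ such that:
\begin{quote}
for every sequence $\langle A_m:m<\omega\rangle$ in $D$ there are $n_m\in A_m$ with $q\Vdash$ ``$n_m\in\dot X^i$ for almost all $m$''.
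\end{quote}
\end{definition}

The trivial forcing is tame.

\begin{definition}
For filters $F_j$ $(j<\omega)$, let
\[\lim_jF_j=\{A\subseteq\omega: A\in F_j\text{ for almost all }j\}.\]
Let $\bK$ be the least family closed under this operation that contains the filter $\{A:b\subseteq^*A\}$ for each infinite $b\subseteq\omega$. Note that $|\bK|=2^{\aleph_0}$.
\end{definition}

\begin{observation}\label{b4}
Let $\bbQ$ be tame and let $\dot X$ name a subset of $\omega$.
\begin{enumerate}
\item Every infinite $b\subseteq\omega$ has an infinite subset $J$ such that $\Vdash$ ``$J\subseteq^*\dot X^0$ or $J\subseteq^*\dot X^1$''.
\item Given filters $F_j$, there are $A_j\in F_j$ such that $\Vdash$ ``for almost all $j$, if $\dot X\in F_j$ then $A_j\subseteq\dot X$''. Hence $\Vdash$ ``if $\dot X\in F_j$ for almost all $j$, then $\dot X\in\lim_jF_j$''.
\end{enumerate}
\end{observation}

\begin{PROOF}{b4}
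(1) Apply the cluster property to an ultrafilter containing $b$ and the sets $A_m=b\setminus m$. We see that every condition has an extension forcing $J\subseteq^*\dot X^i$ for some $i$ and some infinite $J\subseteq b$. Recursively choose pairwise incompatible $p_\nu$ and $\subseteq^*$-decreasing $J_\nu$ related in this way, until the antichain is maximal. This takes countably many steps. Let $J\subseteq b$ be an infinite pseudo-intersection of the $J_\nu$.

(2) Let $\dot A_j$ name a member of $F_j$, included in $\dot X$ if possible. List its countably many possible values as $A_{j,k}$, and let $\dot f(j)$ be an index of the actual value. As $\bbQ$ is ccc and bounding, a single ground model function $g$ is forced to dominate $\dot f$ almost everywhere. Put $A_j=\bigcap_{k\le g(j)}A_{j,k}$. The last assertion holds because $\bigcup_{j\ge m}A_j\in\lim_jF_j$ for all $m$.
\end{PROOF}

\begin{lemma}\label{b5}
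Let $\bbQ$ be tame and let $\dot X$ name a subset of $\omega$. Every $F\in\bK$ extends to some $F'\in\bK$ such that $\Vdash$ ``$\dot X^0\in F'$ or $\dot X^1\in F'$''.
\end{lemma}

\begin{PROOF}{b5}
Induct on the construction of $\bK$. For the initial filters use \ref{b4}(1). If $F=\lim_jF_j$, choose $F'_j\supseteq F_j$ by induction. Apply \ref{b4}(1) to the name $\{j:\dot X\in F'_j\}$ to get $J$. By \ref{b4}(2), $F'=\lim_{j\in J}F'_j$ works.
\end{PROOF}

\begin{theorem}\label{b6}
Assume $\diamondsuit_{\aleph_1}$. There is an ultrafilter $D_*$ that generates an ultrafilter in every extension by a tame forcing.
\end{theorem}

\begin{PROOF}{b6}
Enumerate $\cP(\omega)$ in type $\omega_1$, and fix a diamond sequence guessing functions from $\omega_1$ to $\bK$. We choose an increasing sequence $\langle F_\xi:\xi<\omega_1\rangle$ in $\bK$, starting with the cofinite filter. By \ref{b5} for the trivial forcing, we can let $F_{\xi+1}$ contain the $\xi$-th set or its complement.

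At a limit $\delta$, take an increasing sequence $\langle\xi_j:j<\omega\rangle$ cofinal in $\delta$. If the guess at $\delta$ is a sequence $\langle F'_\xi:\xi<\delta\rangle$ in $\bK$ with $F'_\xi\supseteq F_\xi$ for all $\xi<\delta$, put $F_\delta=\lim_jF'_{\xi_j}$. Otherwise put $F_\delta=\lim_jF_{\xi_j}$. Then $D_*=\bigcup_\xi F_\xi$ is an ultrafilter, and guessing gives:
\begin{enumerate}
\item[$(*)$] if $F_\xi\subseteq F'_\xi\in\bK$ for all $\xi<\omega_1$, and $\eta<\omega_1$, then there are $\xi_j>\eta$ with $\lim_jF'_{\xi_j}\subseteq D_*$.
\end{enumerate}

Let $\bbQ$ be tame, $p\in\bbQ$, and $\dot X$ a name for a subset of $\omega$. Take $q,i$ from the cluster property for $D_*$. We claim:
\begin{enumerate}
\item[$(**)$] for each $\eta<\omega_1$ there is $F''_\eta\in\bK$ with $F_\eta\subseteq F''_\eta$ and $q\Vdash\dot X^i\in F''_\eta$.
\end{enumerate}

[Why? Choose $F'_\xi\supseteq F_\xi$ by \ref{b5}, and then $\xi_j>\eta$ by $(*)$. Applying \ref{b4}(2) to $\dot X$ and its complement, get $A_j\in F'_{\xi_j}$ such that almost every $A_j$ is forced to lie inside $\dot X^0$ or $\dot X^1$; the exceptional finite set may depend on the generic filter. Each set $\bigcup_{j\ge m}A_j$ is in $D_*$. So there are $j(m)\ge m$ and $n_m\in A_{j(m)}$ such that $q$ forces $n_m\in\dot X^i$ for almost all $m$. Then $q$ forces $A_{j(m)}\subseteq\dot X^i$ for almost all $m$. Put $F''_\eta=\lim_mF'_{\xi_{j(m)}}$.]

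By $(*)$ again, $\lim_jF''_{\eta_j}\subseteq D_*$ for some $\eta_j$. By \ref{b4}(2), $q\Vdash\dot X^i\in D_*$.
\end{PROOF}

\section{A partition lemma for grids}

\begin{notation}\label{c1}
In this section $s=\{\alpha_j:j<\omega\}$ is listed without repetitions, $E_j=\{\alpha_0,\dots,\alpha_j\}$, and $\Omega=s\times\omega$. We are given subsets $C_0\supseteq C_1\supseteq\cdots$ of $\Omega$, and put
\[\cC=\{C_j\setminus a:j<\omega,\ a\text{ finite}\}.\]
Symmetric difference is written $+$. Let $\Gamma(C)$ be the group of finite subsets of $C$, and let $\Gamma=\Gamma(\Omega)$. The cosets $w+\Gamma(C)$, for $C\in\cC$, form a base for a group topology on $\Gamma$. For $y\in\Gamma$ and $Y\subseteq\Gamma$, put $y_\alpha=y\cap(\{\alpha\}\times\omega)$ and $Y_\alpha=\{y_\alpha:y\in Y\}$.
\end{notation}

\begin{definition}\
\begin{enumerate}
\item A \emph{grid} is a non-empty finite $Y\subseteq\Gamma$ that contains every $y$ with $y_\alpha\in Y_\alpha$ for all $\alpha$. It is \emph{$j$-thin} if $|Y_\alpha|=1$ for $\alpha\notin E_j$.
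\item A \emph{$C$-shift} of $Y$ is a grid of the form
\[f[Y]=\Big\{\bigcup_\alpha f_\alpha(y_\alpha):y\in Y\Big\},\]
where $f_\alpha(z)\in z+\Gamma(C\cap(\{\alpha\}\times\omega))$ for $z\in Y_\alpha$.
\item A set $B\subseteq\Gamma$ is \emph{$j$-dense} in a non-empty open set $O$ if every $j$-thin grid $Y\subseteq O$ has, for every $C\in\cC$, a $C$-shift included in $B$.
\end{enumerate}
\end{definition}

Being $j$-dense persists when $j$ or $O$ is decreased or $B$ is increased. Every non-empty open set is $j$-dense in itself.

We use the Halpern--L\"auchli theorem \cite{HL} in the following form; see \cite[Chapter~3]{To}.

\begin{fact}\label{c3}
Let $T_\alpha$ $(\alpha\in E)$ be finitely many rooted, finitely branching trees of height $\omega$ without maximal nodes. Colour $\bigcup_n\prod_\alpha T_\alpha(n)$ with two colours. Then there are $h<n$, $t\in\prod_\alpha T_\alpha(h)$ and $S_\alpha\subseteq T_\alpha(n)$ such that $\prod_\alpha S_\alpha$ is monochromatic and each immediate successor of $t_\alpha$ has an extension in $S_\alpha$.
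\end{fact}

\begin{lemma}\label{c4}
If $B_0\cup B_1$ is $j$-dense in $O$, then $B_0$ or $B_1$ is $j$-dense in a non-empty open subset of $O$.
\end{lemma}

\begin{PROOF}{c4}
Suppose not. View $\Gamma$ as the topological product of the groups $\Gamma_\alpha=\Gamma(\{\alpha\}\times\omega)$, for $\alpha\in E_j$, and $\Gamma_*=\Gamma((s\setminus E_j)\times\omega)$. Shrinking $O$, assume $O=\prod_{\alpha\in E_j}O_\alpha\times O^0_*$.

We build finitely branching trees $T_\alpha$ $(\alpha\in E_j)$ and non-empty open sets $O_*^0\supseteq O_*^1\supseteq\cdots$. The nodes of $T_\alpha$ are labelled by non-empty open subsets of $\Gamma_\alpha$, decreasing along branches, and the root has label $O_\alpha$.

Given level $h$, treat the pairs $(t,i)\in\prod_\alpha T_\alpha(h)\times2$ one at a time, keeping a current open set $O'$, initially $O^h_*$. The set $B_i$ is not $j$-dense in the product of the labels of $t$ with $O'$. Fix a $j$-thin grid $Y$ in this product and $C\in\cC$ such that no $C$-shift of $Y$ lies in $B_i$. Shrinking $C$, we may assume that $Y+\Gamma(C)$ is still in the product. For each $y\in Y_\alpha$, give $t_\alpha$ an immediate successor labelled $y+(\Gamma(C)\cap\Gamma_\alpha)$. Replace $O'$ by the projection of $Y+\Gamma(C)$ to $\Gamma_*$, which is a single coset. Let $O_*^{h+1}$ be the final $O'$.

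For each $n$ we can choose a point in the label of each node of level $n$, and a point $z_n\in O^n_*$, so that the resulting grid lies in $B_0\cup B_1$. Indeed, choose the points arbitrarily and apply a sufficiently small shift. Colour a tuple of level $n$ by some $i$ such that the corresponding member of the grid lies in $B_i$.

Take $h,n,t,S_\alpha$ from \ref{c3}, with colour $i$. Let $Y,C$ be the witnesses fixed for $(t,i)$. The points chosen in the nodes of the sets $S_\alpha$, together with $z_n$, provide a $C$-shift of $Y$ inside $B_i$. This is a contradiction.
\end{PROOF}

\begin{lemma}\label{c5}
Let $v_m$ $(m<\omega)$ be clopen subsets of $\cP(\Omega)$. There are $i<2$ and $A^\star\subseteq\Gamma$ such that:
\begin{enumerate}[\rm(a)]
\item $A^\star$ is $0$-dense in some basic open subset of $\Gamma(C_0)$;
\item if $Y\subseteq A^\star$ is a grid, $C\in\cC$ and $j<\omega$, then for some $w\in\Gamma(C)$, $C'\in\cC$ with $C'\subseteq C$, and $m\ge j$,
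\[Y+w+\cP(C')\subseteq v_m^i\quad\text{and}\quad A^\star\text{ is $j$-dense in }Y+w+\Gamma(C').\]
\end{enumerate}
\end{lemma}

\begin{PROOF}{c5}
Let $\cN$ consist of the sets $B\subseteq\Gamma$ for which there is a $j$ such that $B$ is $j$-dense in no non-empty open set. By \ref{c4}, $\cN$ is closed under finite unions and subsets. It contains no $\Gamma(C)$ with $C\in\cC$. Hence the closed set
\[R=\{e\in\beta\Gamma: e\cap\cN=\emptyset\text{ and }\Gamma(C)\in e\text{ for all }C\in\cC\}\]
is non-empty; here $\beta\Gamma$ is the space of all maximal filters on the set $\Gamma$. Recall that $B\in e+e'$ iff $\{w:B+w\in e'\}\in e$. The set $R$ is closed under this operation.

[Why? Let $e,e'\in R$. Each $\Gamma(C)$ is a subgroup, so it belongs to $e+e'$. Let $B\in e+e'$ and $j<\omega$. The set $B'=\{w:B+w\in e'\}$ is $j$-dense in some $O$. Given a $j$-thin grid $Y\subseteq O$ and $C\in\cC$, take a $C$-shift $Y'\subseteq B'$. Pick $w\in\Gamma(C)\cap\bigcap_{y\in Y'}(B+y)$, which is possible as this set is in $e'$. Then $Y'+w$ is a $C$-shift of $Y$ inside $B$. So $B$ is $j$-dense in $O$.]

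By the Ellis--Numakura lemma there is $e\in R$ with $e+e=e$. Fix an ultrafilter $D$ on $\omega$, and choose $i$ so that
\[A=\{w\in\Gamma:w\in v_m^i\text{ for $D$-most }m\}\in e.\]
Let $A^\star=\{w\in A:A+w\in e\}$. Idempotence gives $A^\star\in e$, and $A^\star+w\in e$ for all $w\in A^\star$; see \cite[Lemma~4.14]{HS}.

If $B\in e$ and $B\subseteq\Gamma(C)$ with $C\in\cC$, then for each $j$ the set $B$ is $j$-dense in some basic open set. That set lies in the closure of $B$, hence in the clopen subgroup $\Gamma(C)$. Taking $B=A^\star\cap\Gamma(C_0)$ proves (a).

For (b), choose $m\ge j$ with $Y\subseteq v_m^i$. Shrink $C$ so that membership in $v_m$ does not depend on the elements of $C$. The set
\[B=\Gamma(C)\cap\bigcap_{y\in Y}(A^\star+y)\in e\]
is $j$-dense in some $w+\Gamma(C')\subseteq\Gamma(C)$ with $C'\in\cC$. Then $C'\subseteq C$ and $Y+w+\cP(C')\subseteq v_m^i$.

Let $Y'\subseteq Y+w+\Gamma(C')$ be a $j$-thin grid and let $C''\in\cC$. Write each $y'\in Y'_\alpha$ as $y(y')+z(y')$, with $y(y')\in Y_\alpha$ and $z(y')\in(w+\Gamma(C'))_\alpha$. The points $z(y')$ form a $j$-thin grid in $w+\Gamma(C')$. It has a $C''$-shift inside $B$, given by maps $g_\alpha$ say. The maps $y'\mapsto y(y')+g_\alpha(z(y'))$ give a $C''$-shift of $Y'$ inside $Y+B\subseteq A^\star$.
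\end{PROOF}

\section{Coherent systems of codes}

From now on $\bV$, $\kappa$ and $\mu$ are as in Theorem~\ref{main}. By CH there are non-isomorphic selective ultrafilters $U$ and $U'$; fix them, and write $U^*$, $U'^*$ for the dual ideals.

We use two standard properties of $U$; see \cite{BJ}. First, every $2$-colouring of pairs has a homogeneous set in $U$. Second, consider the game in which player I plays sets $K_n\in U$, player II answers with finite $b_n\subseteq K_n$, and II wins if $\bigcup_nb_n\in U$. Player I has no winning strategy in it.

\begin{definition}\label{d1}
An ideal $I$ is a \emph{$P$-ideal} if each countable subfamily of $I$ has a $\subseteq^*$-upper bound in $I$. It is \emph{non-meager} if for every sequence $\langle J_n:n<\omega\rangle$ of pairwise disjoint finite sets there is an infinite $K$ with $\bigcup_{n\in K}J_n\in I$. It is \emph{orthogonal to $U$} if $K$ can always be found in $U$.
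\end{definition}

Clearly $U^*$ is a non-meager $P$-ideal. The $P$-ideal $U'^*$ is orthogonal to $U$, since otherwise $U$ would be a finite-to-one image of $U'$, hence isomorphic to it. The notions in \ref{d1} are absolute between models with the same reals.

A sequence of sets is \emph{point-finite} if no point belongs to infinitely many of its terms.

\begin{observation}\label{d2}
Let $I$ be a $P$-ideal and let $\langle L_k:k<\omega\rangle$ be a point-finite sequence in $I$.
\begin{enumerate}
\item If $I$ is non-meager, every infinite set has an infinite subset $K$ with $\bigcup_{k\in K}L_k\in I$.
\item If $I$ is orthogonal to $U$, there is $K\in U$ with $\bigcup_{k\in K}L_k\in I$.
\end{enumerate}
\end{observation}

\begin{PROOF}{d2}
Take $L\in I$ that almost includes every $L_k$. Each of the finite sets $L_k\setminus L$ is disjoint from almost all the others. So they are pairwise disjoint along an infinite subset of any given infinite set, and also along a member of $U$. Now apply \ref{d1}.
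\end{PROOF}

\begin{definition}\
\begin{enumerate}
\item A \emph{position} is a member of $\mu\times\omega$, and $\{\alpha\}\times\omega$ is \emph{column} $\alpha$. A \emph{window} is a finite set of positions that meets each column in an initial segment.
\item A \emph{code} is a function $p$ on a countable set of positions such that $p(\alpha,l)$ maps $2^l$ to $2$. We put $N_\alpha(p)=\{l:(\alpha,l)\in\dom p\}$. We write $p\setminus W$ for the restriction of $p$ to $\dom p\setminus W$, and say that $p$ \emph{avoids} $W$ if $\dom p\cap W=\emptyset$.
\item A point $x\in2^{\mu\times\omega}$ \emph{obeys} $p$ at $(\alpha,l)\in\dom p$ if
\[x(\alpha,l)=p(\alpha,l)\big(\langle x(\alpha,k):k<l\rangle\big).\]
Let $[p]$ be the set of points that obey $p$ on all of $\dom p$.
\item Two codes \emph{conflict} at a position if both are defined there and their values differ. They are \emph{compatible} if they have no conflicts.
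\item A \emph{guide} is a sequence $\sigma=\langle\sigma_n:n<\omega\rangle$ of finite codes such that each window is avoided by $\sigma_n$ for $U$-most $n$.
\item A set $r$ of codes and guides is \emph{coherent} if any two of its codes have only finitely many conflicts and, for every code $p$ and all guides $\sigma,\tau$ in $r$, the code $\sigma_n$ is compatible with $p$ and with $\tau_n$ for $U$-most $n$.
\end{enumerate}
\end{definition}

The set $[p]$ is non-empty and closed, and it is a product of sets, one for each column. By the partition property of $U$, the terms of a guide have pairwise disjoint domains along some member of $U$.

The \emph{support} of a code, a guide or a set of these is the set of columns it meets. We write $p\rest\alpha$ for the restriction of $p$ to $\alpha\times\omega$. Guides and coherent sets are restricted term by term.

\begin{definition}\label{d4}
By recursion on $\alpha\le\mu$ we define forcings $\bbR_\alpha$ and, for $\alpha<\mu$, $\bbR_\alpha$-names $\dot I_\alpha$ for non-meager $P$-ideals. The names are specified after Lemma~\ref{d5}. A condition in $\bbR_\alpha$ is a countable coherent set $r$ with $\supp r\subseteq\alpha$ such that for every $\beta<\alpha$ we have $r\rest\beta\in\bbR_\beta$ and
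\[r\rest\beta\Vdash_{\bbR_\beta}N_\beta(p)\in\dot I_\beta\qquad\text{for every code }p\in r.\]
The order is inclusion. Let $\bbR=\bbR_\mu$.
\end{definition}

\begin{lemma}\label{d5}\
\begin{enumerate}
\item Let $r$ be countable and coherent, with $\supp r\subseteq\alpha$. Suppose that for each code $q\in r$ there are a condition $t\subseteq r$ and finitely many codes $p_k\in t$ such that $N_\beta(q)\subseteq^*\bigcup_kN_\beta(p_k)$ for all $\beta$. Then $r\in\bbR_\alpha$. In particular, a coherent union of countably many conditions is a condition.
\item $\bbR_\alpha$ is $\sigma$-closed and $\aleph_2$-cc. For $\beta<\alpha$, $\bbR_\beta$ is a complete suborder of $\bbR_\alpha$, and each $r\in\bbR_\alpha$ forces $r\rest\beta$ into the generic filter.
\end{enumerate}
\end{lemma}

\begin{PROOF}{d5}
(1) We show $r\rest\gamma\in\bbR_\gamma$ by induction on $\gamma\le\alpha$. For $\beta<\gamma$ and $q,t$ as stated, the condition $r\rest\beta$ extends $t\rest\beta$. So it forces $N_\beta(q)\in\dot I_\beta$.

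(2) By (1), the union of a countable increasing sequence is a condition. Clearly $\bbR_\beta\subseteq\bbR_\alpha$, and restricting a common extension shows that incompatibility is preserved. If $r\in\bbR_\alpha$ and $r\rest\beta\subseteq t\in\bbR_\beta$, then $r\cup t$ is coherent, hence a condition. This gives the assertions about $\bbR_\beta$.

By CH, among $\aleph_2$ conditions there are $\aleph_2$ whose supports form a $\Delta$-system, say with root $\rho$. By CH again, two of them have the same restriction to $\rho\times\omega$. Their union is coherent, hence a condition.
\end{PROOF}

Call a code \emph{$r$-covered} if it is almost included in a finite union of codes from $r$. By \ref{d5}(1), we may add countably many $r$-covered codes to a condition $r$. We may also add any guide that keeps it coherent. Given a code $p\in r$, there are $r$-covered codes $p=c_0\subseteq c_1\subseteq\cdots$ such that each code of $r$ is almost included in some $c_j$. We call such a sequence \emph{cofinal for $r$}.

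We now specify the names. Fix $\Lambda\subseteq\mu$ with $|\Lambda|=\kappa$ and $|\mu\setminus\Lambda|=\mu$. For $\alpha\in\Lambda$, let $\dot I_\alpha$ name $U^*$. For $\beta<\mu$, the forcing $\bbR_\beta$ is $\aleph_2$-cc and has size at most $\mu$. So there are at most $\mu^{\aleph_1}=\mu$ nice $\bbR_\beta$-names for subsets of $\cP(\omega)^{\bV}$. By bookkeeping, assign each of them to $\mu$ many $\alpha\in\mu\setminus(\Lambda\cup\beta)$. For $\alpha\notin\Lambda$, let $\dot I_\alpha$ be the assigned set if that is a $P$-ideal orthogonal to $U$, and $U'^*$ otherwise. Since $\operatorname{cf}(\mu)>\aleph_1$, the following holds in $\bV^{\bbR}$:
\begin{enumerate}
\item[$(\boxplus)$] every $P$-ideal orthogonal to $U$ equals $I_\alpha$ for $\mu$ many $\alpha$.
\end{enumerate}

\begin{lemma}\label{d6}
Let $r\in\bbR$ and let $s\supseteq\supp r$ be countable. There are a guide $\tau$ and a code $\psi$ with domain $s\times\omega$ such that $r\cup\{\tau,\psi\}$ is coherent, and each guide $\sigma\in r$ satisfies $\sigma_n\subseteq\tau_n\subseteq\psi$ for $U$-most $n$.
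\end{lemma}

\begin{PROOF}{d6}
List the codes of $r$ as $p_j$ and its guides as $\sigma^j$, using empty ones if necessary. Fix increasing windows $W_j$ with union $s\times\omega$. Let $A_j$ be the set of $n\ge j$ for which $\sigma^0_n\cup\dots\cup\sigma^j_n$ is a code that avoids $W_j$ and is compatible with $p_0,\dots,p_j$. These sets decrease and belong to $U$. For $n\in A_0$, let $\tau_n$ be this union for the largest $j$ with $n\in A_j$. Otherwise let $\tau_n=\emptyset$. Then $\tau$ is a guide and $r\cup\{\tau\}$ is coherent.

Choose $A\in U$, almost included in each $A_j$, along which the $\tau_n$ have disjoint domains. Let $\psi$ agree with $\tau_n$ for all $n\in A$. At the other positions use the first $p_j$ defined there, or an arbitrary value if there is none. A conflict of $\psi$ with $p_j$ arises from one of the finitely many $\tau_n$ with $n\in A\setminus A_j$, or from $p_0,\dots,p_{j-1}$. So there are finitely many such conflicts. The remaining requirements are immediate.
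\end{PROOF}

The next lemma is the reason why arbitrary names $\dot I_\alpha$ can be used.

\begin{lemma}\label{d7}
Let $r\in\bbR$, and let $d_k\in r$ $(k<\omega)$ be codes whose domains form a point-finite sequence. Suppose that $d=\bigcup_kd_k$ is a code and that $r\cup\{d\}$ is coherent. Then, for some infinite $K$, an extension of $r$ contains $\bigcup_{k\in K}d_k$. If $\supp d\cap\Lambda=\emptyset$, we can take $K\in U$.
\end{lemma}

\begin{PROOF}{d7}
Let \emph{large} mean ``infinite'' for the first assertion and ``in $U$'' for the second. A \emph{$\beta$-solution} is a triple $(t,q,K)$ such that $t\in\bbR_\beta$, $r\rest\beta\cup\{q\}\subseteq t$, $K$ is large, and
\[\bigcup_{k\in K}d_k\rest\beta\subseteq q\subseteq d\rest\beta.\]
There is a $0$-solution, and a $\mu$-solution suffices. We prove by induction on $\beta\le\mu$:
\begin{enumerate}
\item[$(*)_\beta$] if $\gamma\le\beta$, $(t,q,K)$ is a $\gamma$-solution and $a\subseteq K$ is finite, then there is a $\beta$-solution $(t',q',K')$ with $t\subseteq t'$, $q'\rest\gamma=q$ and $a\subseteq K'\subseteq K$.
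\end{enumerate}
We may assume $\gamma<\beta$.

\smallskip\noindent\textbf{Case 1}: $\beta=\delta+1$.
By induction we may assume $\gamma=\delta$. The sequence $\langle N_\delta(d_k):k<\omega\rangle$ is point-finite, and $t$ forces its terms into $\dot I_\delta$. As $\bbR_\delta$ adds no reals, \ref{d2} gives $t_1\supseteq t$ in $\bbR_\delta$ and a large $K'\subseteq K$ with
\[t_1\Vdash\bigcup_{k\in K'}N_\delta(d_k)\in\dot I_\delta.\]
(For the second assertion, the union is empty when $\delta\in\Lambda$.) We may add $a$ to $K'$. Let $q'$ be $q$ together with column $\delta$ of $\bigcup_{k\in K'}d_k$, and put $t'=t_1\cup r\rest\beta\cup\{q'\}$.

We have $t'\rest\delta=t_1$, and $r\rest\beta\cup\{q'\}$ is coherent because $q'\subseteq d$. So $t'$ is coherent. It is a condition by the choice of $t_1$.

\smallskip\noindent\textbf{Case 2}: $\beta$ is a limit and $\supp r\cap\beta$ is bounded in $\beta$.
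A $\delta$-solution for a sufficiently large $\delta<\beta$ is also a $\beta$-solution.

\smallskip\noindent\textbf{Case 3}: neither case holds.
Take $\gamma=\beta_0<\beta_1<\cdots$ cofinal in $\beta$, and let $(t_0,q_0,K_0)=(t,q,K)$. Given the $\beta_n$-solution $(t_n,q_n,K_n)$, choose a finite $b_n\subseteq K_n$. Apply $(*)_{\beta_{n+1}}$ with the finite set $a\cup b_0\cup\dots\cup b_n$ to obtain $(t_{n+1},q_{n+1},K_{n+1})$.

We can choose the $b_n$ so that $K'=a\cup\bigcup_nb_n$ is large. For the second assertion this is possible because the procedure defines a strategy for player I, which cannot be winning. Note that $K'\subseteq K_n$ for all $n$. Put
\[q'=\bigcup_nq_n,\qquad t'=\bigcup_nt_n\cup r\rest\beta\cup\{q'\}.\]
The restriction of $r\rest\beta\cup\{q'\}$ to $\beta_n$ is included in $t_n$, and $q'\subseteq d$. So $t'$ is coherent. For $\delta<\beta$, the set $t'\rest\delta=\bigcup_n(t_n\rest\delta)$ is a condition. It forces what \ref{d4} requires at $\delta$, since column $\delta$ of any code in $t'$ is column $\delta$ of a code in some $t_n$. Thus $(t',q',K')$ is a $\beta$-solution.
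\end{PROOF}

\begin{lemma}\label{d8}
Let $r\in\bbR$ and let $\langle p_k:k<\omega\rangle$ be cofinal for $r$. Let $W_k$ be increasing windows that cover $\bigcup_k\dom p_k$. Then, for some infinite $K$, an extension of $r$ contains the code
\[p_0\cup\bigcup_{k\in K}(p_{k+1}\setminus W_k).\]
\end{lemma}

\begin{PROOF}{d8}
Put $d_k=p_{k+1}\setminus W_k$, and add the codes $p_k,d_k$ to $r$. The domains of the $d_k$ form a point-finite sequence. For a guide $\sigma\in r$, the sets
\[L^\sigma_k=\{n:\sigma_n\text{ conflicts with }d_k\}\]
lie in $U^*$. They form a point-finite sequence, since each $\sigma_n$ is finite.

Apply \ref{d2}(1) to the guides of $r$ in turn and take a pseudo-intersection. This gives an infinite $K_0$ such that $\bigcup_{k\in K_0}L_k^\sigma\in U^*$ for every guide $\sigma\in r$. The code $d=\bigcup_{k\in K_0}d_k$ almost includes every code of $r$. So $r\cup\{d\}$ is coherent. Apply \ref{d7} to $\langle d_k:k\in K_0\rangle$. The displayed code is covered by the resulting condition, and can be added to it.
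\end{PROOF}

\section{Fusion for the generic codes}

Let $\bV_1$ be an extension of $\bV$ by $\bbR$. It has the same cofinalities and the same countable sequences of ground model elements. So $U$ is still selective. Also $\diamondsuit_{\aleph_1}$ still holds, as it is preserved by $\sigma$-closed forcing. Let $\cG$ be the set of codes, and $\cH$ the set of guides, that occur in members of the generic filter. The statements in this section and the next are about $\bV_1$.

\begin{observation}\label{e1}\
\begin{enumerate}
\item $\cG\cup\cH$ is coherent, and $N_\alpha(p)\in I_\alpha$ for $p\in\cG$. Every code almost included in a finite union of members of $\cG$ is in $\cG$.
\item Every countable set $H$ of positions whose columns are finite is the domain of a member of $\cG$.
\item For any countably many $\sigma^j\in\cH$ there is $\tau\in\cH$ such that, for each $j$, $\sigma^j_n\subseteq\tau_n$ for $U$-most $n$.
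\item For $\sigma\in\cH$ there is $q\in\cG$ such that $\sigma_n\setminus(\Lambda\times\omega)\subseteq q$ for $U$-most $n$.
\end{enumerate}
\end{observation}

\begin{PROOF}{e1}
These are density arguments. Clause (1) follows from \ref{d5}. For the others, let $r$ be a condition that contains the guides in question. Take $\tau,\psi$ from \ref{d6}, with $s$ large enough. For (2), add $\psi\rest H$ to $r$; this is allowed by \ref{d5}(1). For (3), add $\tau$.

For (4), choose $A\in U$ such that the $\sigma_n$ with $n\in A$ are included in $\psi$ and have disjoint domains. Let $d_n=\sigma_n\setminus(\Lambda\times\omega)$ for $n\in A$, and $d_n=\emptyset$ otherwise. Add these finite codes to $r$, and apply the second assertion of \ref{d7}.
\end{PROOF}

A \emph{fusion family} assigns to each window $W$ a set $\cD_W\subseteq\cG$ such that:
\begin{enumerate}[(i)]
\item every member of $\cG$ is included in a member of $\cD_W$;
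\item if $p\in\cD_W$ and $p\setminus W\subseteq p'\in\cG$, then $p'\in\cD_W$.
\end{enumerate}

\begin{lemma}\label{e2}
Let a fusion family, a code $p\in\cG$ and a countable $s_0\subseteq\mu$ be given. There are $q\in\cG$ with $q\supseteq p$, a countable $s\supseteq s_0\cup\supp q$, and strictly increasing windows $W_k$ with union $s\times\omega$, such that $q\in\cD_{W_k}$ for all $k$.
\end{lemma}

\begin{PROOF}{e2}
Assume $s_0\ne\emptyset$. Work in $\bV$, starting from a condition $r_0$ that contains $p_0=p$ and forces the hypotheses. Choose increasing conditions $r_k$, increasing codes $p_k\in r_k$ and strictly increasing windows $W_k$, so that $r_{k+1}\Vdash p_{k+1}\in\dot\cD_{W_k}$.

Put $r=\bigcup_kr_k$ and $s=s_0\cup\supp r$. By bookkeeping we can arrange that the $p_k$ are cofinal for $r$ and that $\bigcup_kW_k=s\times\omega$. Let $K$ and the code $q$ be given by \ref{d8}. By (ii), the condition obtained there forces $q\in\dot\cD_{W_k}$ for all $k\in K$. Keep only these windows.
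\end{PROOF}

\begin{lemma}\label{e3}
Let $p\in\cG$, and let $v_m$ $(m<\omega)$ be clopen subsets of $2^{\mu\times\omega}$. There are $q\in\cG$ with $q\supseteq p$ and $i<2$ such that $[q]\subseteq v_m^i$ for infinitely many $m$.
\end{lemma}

\begin{PROOF}{e3}
Work in $\bV$, and let $r$ be a condition containing $p$. We find an extension of $r$ that forces the conclusion. Let $s$ be countably infinite and contain $\supp r$ and all columns on which the $v_m$ depend. We ignore the other columns, and put $\Omega=s\times\omega$. Fix $p=c_0\subseteq c_1\subseteq\cdots$ cofinal for $r$, and let $C_j=\Omega\setminus\dom c_j$.

\smallskip\noindent\textbf{Stage A}: A change of coordinates.
Extend $\bigcup_jc_j$ to a code $\psi$ on $\Omega$. Replace each $x\in2^\Omega$ by $\tilde x$, where $\tilde x(\alpha,l)=0$ iff $x$ obeys $\psi$ at $(\alpha,l)$. On each column this is an automorphism of the binary tree. So it turns codes into codes, position by position, and clopen sets into clopen sets. We describe all codes in the new coordinates. There every value of $c_j$ is the zero function.

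Identify points with subsets of $\Omega$, use Notation~\ref{c1}, and take $i,A^\star$ from \ref{c5}.

\smallskip\noindent\textbf{Stage B}: A sequence of codes.
Call $(c,W,C)$ a \emph{state} if $W\subseteq\Omega$ is a window, $C\in\cC$ is disjoint from $W$, and $c$ is a code with domain $\Omega\setminus C$ that is zero outside $W$. Such a $c$ differs only finitely from some $c_j$. We construct states $(p_k,W_k,C^k)$ such that the $p_k$ and $W_k$ increase, $\bigcup_kW_k=\Omega$, and $C^k\subseteq C_k$.

By \ref{c5}(a), $A^\star$ is $0$-dense in some $w_0+\Gamma(C)\subseteq\Gamma(C_0)$. Choose a window $W_0\supseteq w_0$, and put $C^0=C\setminus W_0$. Let $p_0$ prescribe the pattern $w_0$ on $W_0$ by constant functions, and be zero on the rest of $\Omega\setminus C^0$. Then $p\subseteq p_0$.

Given the $k$-th state, a \emph{$k$-task} is a pair $(j,Y)$ such that $j\le k$, $Y$ is a $j$-thin grid of subsets of $W_k$, and $A^\star$ is $j$-dense in $Y+\Gamma(C^k)$. There are finitely many $k$-tasks. For a code $c$, put
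\[O_k(Y,c)=\{x\subseteq\Omega:x\cap W_k\in Y\text{ and }x\in[c\setminus W_k]\}.\]
If $(c,W,C)$ is a state with $W\supseteq W_k$, then $O_k(Y,c)=Y'+\cP(C)$. Here $Y'$ is the $j$-thin grid obtained by continuing the members of $Y$ through $W$ according to $c$. We shall ensure:
\begin{enumerate}
\item[$(*)_k$] for each $k$-task $(j,Y)$, we have $O_k(Y,p_{k+1})\subseteq v_m^i$ for some $m\ge j$, and $A^\star$ is $(j+1)$-dense in $O_k(Y,p_{k+1})\cap\Gamma$.
\end{enumerate}
Both demands persist when the code is extended, so we can treat the tasks in turn.

Let $(c,W,C)$ be the current state, where $c\supseteq p_k$ and $W\supseteq W_k$. Let $(j,Y)$ be the next task, and let $Y'$ be as above. Since $Y'\subseteq Y+\Gamma(C^k)$, it has a $C$-shift $f[Y']\subseteq A^\star$. Apply \ref{c5}(b) to $f[Y']$, $C$ and $j+1$, obtaining $w,C',m$. Choose a window $W'\supseteq W$ that includes every member of $f[Y']+w$.

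Extend $c$ to $W'$ so that, in column $\alpha$, it continues each $y\in Y'_\alpha$ to $f_\alpha(y)+w_\alpha$. This is possible because distinct $y$ are distinct patterns on $W$, and $f_\alpha(y)+w_\alpha$ differs from $y$ only inside $C$. Extend further by zeros to obtain a state $(c',W',C'\setminus W')$. Then
\[O_k(Y,c')\subseteq f[Y']+w+\cP(C'),\]
which meets both demands.

After the last task, extend by zeros so that the window contains the first $k+1$ positions of $\Omega$ in a fixed enumeration, and the free set lies in $C_{k+1}$. This gives the $(k+1)$-st state.

\smallskip\noindent\textbf{Stage C}: The conclusion.
The $p_k$ are cofinal for $r$. By \ref{d8} there are $k_0<k_1<\cdots$ and an extension of $r$ that contains
\[q_0=p_0\cup\bigcup_j(p_{k_j+1}\setminus W_{k_j}).\]
The set $H=\bigcup_j(W_{k_j}\setminus(E_j\times\omega))$ has finite columns. By \ref{e1}(1),(2), this extension forces that some $q\in\cG$ includes $q_0$ and has domain $\dom q_0\cup H$. For any such $q$, put
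\[Y^j=\{x\cap W_{k_j}:x\in[q]\}.\]
This is a grid, and it is $j$-thin because $H\subseteq\dom q$.

We show by induction that $(j,Y^j)$ is a $k_j$-task. For $j=0$ this follows from $Y^0+\Gamma(C^{k_0})\subseteq w_0+\Gamma(C^0)$. Suppose it holds for $j$. Since $q\supseteq p_{k_j+1}\setminus W_{k_j}$, we have
\[[q]\subseteq O_{k_j}(Y^j,p_{k_j+1}).\]
The right side has the form $Y'+\cP(C^{k_j+1})$, where $Y'$ consists of subsets of $W_{k_j+1}$. As $k_{j+1}\ge k_j+1$, it also includes $Y^{j+1}+\Gamma(C^{k_{j+1}})$. So $(*)_{k_j}$ gives the claim for $j+1$. It also gives $[q]\subseteq v_m^i$ for some $m\ge j$. Since $j$ is arbitrary, we are done.
\end{PROOF}

\section{The ccc forcing}

\begin{definition}
Let $\bbP$ be $\cG$, with $p\le q$ iff $[q]\subseteq[p]$. For a window $W$ and $u\in2^W$, let $p^u$ be the code that agrees with $p$ outside $W$ and prescribes $u$ on $W$ by constant functions.
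\end{definition}

If $x\in[p]$, then $p^{x\rest W}\in\cG$ is stronger than $p$. So $\bbP$ adds a generic point $\dot x\in2^{\mu\times\omega}$, and $p\Vdash\dot x\in[p]$. By compactness, an inclusion of $[p]\cap[p']$ in a clopen set is witnessed on a window. It therefore remains true in the extension.

\begin{observation}\label{f2}
Let $p,q\in\cG$.
\begin{enumerate}
\item If $p\le q$, there is $q'\in\cG$ with $q'\supseteq p$ and $q'\ge q$.
\item If a window $W$ contains the conflicts of $p$ and $q$, then $p$ is compatible in $\bbP$ with $q^u$ for some $u\in2^W$. Hence it is forced that $\dot x$ obeys $q$ at almost all positions of $\dom q$.
\end{enumerate}
\end{observation}

\begin{PROOF}{f2}
(1) Put $q'=p\cup(q\setminus\dom p)$, and let $x\in[q']$. We check by induction on $l$ that $x$ obeys $q$ at $(\alpha,l)\in\dom q$. Only positions in $\dom p$ need an argument. By induction, some $y\in[q]$ agrees with $x$ below $l$ in column $\alpha$. Both points obey $p$, so they agree at $(\alpha,l)$ too. Thus $x$ obeys $q$ there.

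(2) Take $x\in[p]$ and $u=x\rest W$. Then $p^u\cup q^u\in\cG$ is stronger than both $p$ and $q^u$.
\end{PROOF}

A condition \emph{reads} a name $\dot X$ \emph{by} clopen sets $X_n$ if it forces $\dot X=\{n:\dot x\in X_n\}$.

\begin{lemma}\label{f3}
$\bbP$ is ccc and ${}^\omega\omega$-bounding. Each name for a subset of $\omega$ is read by a dense set of conditions.
\end{lemma}

\begin{PROOF}{f3}
Let $\cO_n\subseteq\bbP$ be dense and open for $n<\omega$. Define
\[\cD_W=\{p\in\cG:p^u\in\cO_n\text{ for all }u\in2^W\text{ and }n\le|W|\}.\]
This is a fusion family. Clause (ii) is clear. For (i), treat the finitely many pairs $(u,n)$ in turn. By \ref{f2}(1) there is $p'\in\cO_n$ with $p'\supseteq p^u$, and we replace $p$ by $p\cup(p'\setminus W)$.

Given $p$, take $q$ and $W_k$ from \ref{e2}. The finite set $\{q^u:u\in2^{W_k}\}$ is included in $\cO_0\cap\dots\cap\cO_k$ and is predense above $q$. This proves that $\bbP$ is bounding. If the members of $\cO_n$ decide ``$n\in\dot X$'', then $q$ reads $\dot X$ by the sets $X_n=\{x:q^{x\rest W_n}\Vdash n\in\dot X\}$.

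Finally, the conflicts of any member of $\cG$ with $q$ lie in some $W_k$. By \ref{f2}(2), the countable set $\{q^u:k<\omega,\ u\in2^{W_k}\}\subseteq\cO_0$ is predense in $\bbP$. Taking for $\cO_0$ the conditions stronger than a member of a given maximal antichain proves the ccc.
\end{PROOF}

The next lemma serves both the small ultrafilter and the selective one.

\begin{lemma}\label{f4}
Suppose that either $(D,\Sigma)=(U,\cH)$, or $D$ is any ultrafilter and the only member of $\Sigma$ is the sequence of empty codes. Let $X_n$ $(n<\omega)$ be clopen sets and let $p\in\cG$. Then there are $q\in\cG$ with $q\supseteq p$ and $i<2$ such that:
\begin{quote}
for all $p'\in\cG$, $\sigma\in\Sigma$ and windows $W$, for $D$-most $n$ there is a finite code $c\supseteq\sigma_n$ that avoids $W$, is compatible with $p'$, and satisfies $[q]\cap[c]\subseteq X_n^i$.
\end{quote}
\end{lemma}

\begin{PROOF}{f4}
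For a window $W$ and $p'\in\cG$, let $\Pat_W(p')$ consist of the clopen sets $v$, depending only on positions in $W$, with the following property. For every $\sigma\in\Sigma$ and for $D$-most $n$, there is a finite code $c\supseteq\sigma_n$ that avoids $W$, is compatible with $p'$, and satisfies
\[X_n\cap[c]=v\cap[c].\]
The set $\Pat_W(p')$ is finite, depends only on $p'\setminus W$, and decreases as $p'$ is extended. It is non-empty.

[Why? Otherwise each of the finitely many candidates $v$ fails for some member of $\Sigma$. By \ref{e1}(3), a single $\sigma\in\Sigma$ witnesses all these failures. For $D$-most $n$, the code $\sigma_n$ avoids $W$ and is compatible with $p'$. Let $W'\supseteq W$ be a window on which $X_n$ depends. Extend $\sigma_n$, compatibly with $p'$, to a code $c$ with domain $\dom\sigma_n\cup(W'\setminus W)$. For $x\in[c]$, the pattern $x\rest W$ determines $x\rest W'$. So some $v$ works for this $n$, a contradiction.]

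It follows that the sets
\[\cD_W=\{p'\in\cG:\Pat_W(p'')=\Pat_W(p')\text{ whenever }p'\setminus W\subseteq p''\in\cG\}\]
form a fusion family. Take $q_1\supseteq p$, $s$ and $W_k$ from \ref{e2}, where $s$ contains all columns on which the $X_n$ depend. Pick $v_k\in\Pat_{W_k}(q_1)$. By \ref{e3} there are $q\supseteq q_1$ in $\cG$ and $i<2$ such that $[q]\subseteq v_k^i$ for infinitely many $k$.

Given $p',\sigma,W$, choose such a $k$ so large that $W_k$ contains $W\cap(s\times\omega)$ and the conflicts of $p'$ with $q_1$. Since $q_1\in\cD_{W_k}$,
\[v_k\in\Pat_{W_k}\big((p'\setminus W_k)\cup(q_1\setminus W_k)\big).\]
So for $D$-most $n$ there is a finite $c\supseteq\sigma_n$ that avoids $W_k$, is compatible with $p'$, and satisfies $X_n\cap[c]=v_k\cap[c]$. As $X_n$ and $v_k$ depend only on the columns in $s$, we may delete from $c$ the positions outside $(s\times\omega)\cup\dom\sigma_n$. Then $c$ avoids $W$ for $D$-most $n$, and $[q]\cap[c]\subseteq X_n^i$.
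\end{PROOF}

\begin{theorem}\label{f5}
$\bbP$ is tame.
\end{theorem}

\begin{PROOF}{f5}
By \ref{f3}, only the cluster property remains. Let $D,\dot X,p$ be given. We may assume that $p$ reads $\dot X$ by sets $X_n$. Take $q,i$ from the second case of \ref{f4}. Given $A_m\in D$ for $m<\omega$, put
\[\cD_W=\Big\{p'\in\cG:[q]\cap[p'\setminus W]\subseteq X_n^i\text{ for some }n\in\bigcap_{m\le|W|}A_m\Big\}.\]
This is a fusion family: for (i), replace $p'$ by $p'\cup c$ with $c$ as in \ref{f4}.

By \ref{e2} there are $q'\in\cG$, increasing windows $W_m$ that cover $\dom q'$, and $n_m\in A_m$, such that
\[[q]\cap[q'\setminus W_m]\subseteq X^i_{n_m}.\]
By \ref{f2}(2), it is forced that $\dot x\in[q'\setminus W_m]$ for almost all $m$. So $q$ itself forces $n_m\in\dot X^i$ for almost all $m$.
\end{PROOF}

\section{The $P$-points of the final model}

Let $\bV_2$ be an extension of $\bV_1$ by $\bbP$, with generic point $x$.

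\begin{lemma}\label{g1}
Let $I\in\bV_1$ be an ideal, and suppose that $\lambda=|\{\alpha:I_\alpha=I\}|$ is uncountable. In $\bV_2$, every ultrafilter disjoint from $I$ has character at least $\lambda$.
\end{lemma}

\begin{PROOF}{g1}
Let $S_\alpha=\{n:x(\alpha,n)=1\}$. For a name $\dot B$ for a subset of $\omega$, fix in $\bV_1$ a countable maximal antichain of conditions that read $\dot B$. Let $s(\dot B)$ be the countable set of columns on which the clopen sets used depend. For $\alpha\notin s(\dot B)$, the following is forced:
\begin{enumerate}
\item[$(*)$] if no member of $I_\alpha$ includes $\dot B$, then $\dot B$ meets both $\dot S_\alpha$ and its complement.
\end{enumerate}

[Why? Let $p$ force the hypothesis, and let $\varepsilon<2$. We may assume that $p$ reads $\dot B$ by sets $B_n$ which do not depend on column $\alpha$. Since $N_\alpha(p)\in I_\alpha$, there are $n\notin N_\alpha(p)$ and $y\in[p]\cap B_n$. Change column $\alpha$ of $y$ so that it still obeys $p$ and has value $\varepsilon$ at $(\alpha,n)$. Then $y$ is still in $[p]\cap B_n$. For a large window $W$, the condition $p^{y\rest W}\ge p$ forces $n\in\dot B\cap\dot S_\alpha^\varepsilon$.]

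Given fewer than $\lambda$ members of an ultrafilter disjoint from $I$, choose names $\dot B$ for them. Pick $\alpha$ with $I_\alpha=I$ outside all the sets $s(\dot B)$. By $(*)$, none of the given members is included in $S_\alpha$ or in its complement. So they do not form a base.
\end{PROOF}

\begin{theorem}\label{g2}
For $\sigma\in\cH$, let $Z_\sigma=\{n:x\in[\sigma_n]\}$. In $\bV_2$, the sets $Z_\sigma$ together with $U$ generate a selective ultrafilter $U^+$ of character $\kappa$.
\end{theorem}

\begin{PROOF}{g2}
\emph{$U^+$ is a filter.} By \ref{e1}(3), it suffices to show that $Z_\sigma\cap A\neq\emptyset$ for $\sigma\in\cH$ and $A\in U$. Given $p\in\cG$, choose $n\in A$ with $\sigma_n$ compatible with $p$. Then $p\cup\sigma_n$ forces $n\in\dot Z_\sigma$.

\smallskip
\emph{$U^+$ is an ultrafilter.} Let $p$ read $\dot X$ by sets $X_n$, and take $q,i$ from \ref{f4} for $(U,\cH)$. It suffices to find $\tau\in\cH$ with
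\[[q]\cap[\tau_n]\subseteq X_n^i\quad\text{for $U$-most }n,\]
since then $q$ forces $\dot X^i\in\dot U^+$.

We argue by density in $\bV$. Let $r\in\bbR$ contain $q$ and force the conclusion of \ref{f4}. By \ref{d6}, we may assume that some guide $\sigma\in r$ extends each guide of $r$ at $U$-most $n$. Let $s\supseteq\supp r$ be countable and contain the columns on which the $X_n$ depend. Fix codes $c_j$ cofinal for $r$ and increasing windows $W_j$ with union $s\times\omega$.

Let $A_j$ be the set of $n\ge j$ for which some finite code $c\supseteq\sigma_n$ avoids $W_j$, is compatible with $c_j$, and satisfies $[q]\cap[c]\subseteq X_n^i$. These sets decrease, and they lie in $U$ by the choice of $r$. Deleting the other columns, we may take the witnesses $c$ to have support in $s$. For $n\in A_0$, let $\tau_n$ be a witness for the largest $j$ with $n\in A_j$. Otherwise let $\tau_n=\emptyset$. Then $\tau$ is a guide and $r\cup\{\tau\}$ is coherent. So $r\cup\{\tau\}$ is the required extension of $r$.

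\smallskip
\emph{$U^+$ is selective.} By the ccc, each countable subset of $\cH\times U$ in $\bV_2$ is covered by a countable one in $\bV_1$. By \ref{e1}(3), and since $U$ is a $P$-point in $\bV_1$, the corresponding sets $Z_\sigma\cap A$ have a pseudo-intersection of the same form. So $U^+$ is a $P$-point.

Now take a partition of $\omega$ into finite intervals in $\bV_2$. As $\bbP$ is bounding, there is an interval partition in $\bV_1$ such that each of the given intervals lies within two consecutive ground model intervals. Some member of $U$ has at most one point in the union of any two consecutive ground model intervals. So $U^+$ is a $Q$-point as well, hence selective.

\smallskip
\emph{The character.} Since $I_\alpha=U^*$ for $\alpha\in\Lambda$, \ref{g1} gives $\chi(U^+)\ge\kappa$. For $\sigma\in\cH$, let $\sigma'$ be its restriction to the columns in $\Lambda$, and define $Z_{\sigma'}$ as before. Then $Z_\sigma\subseteq Z_{\sigma'}$, so $Z_{\sigma'}\in U^+$.

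Take $q$ from \ref{e1}(4). The point $x$ obeys $q$ outside some window, and $\sigma_n$ avoids that window for $U$-most $n$. Hence $Z_{\sigma'}\cap A\subseteq Z_\sigma$ for some $A\in U$. Thus $U$ and the sets $Z_{\sigma'}$ generate $U^+$. There are at most $\kappa^{\aleph_0}=\kappa$ of them.
\end{PROOF}

\begin{proof}[Proof of Theorem~\ref{main}]
By \ref{d5} and \ref{f3}, $\bV_2$ has the same cofinalities as $\bV$. Since $\bbP$ is bounding and CH holds in $\bV_1$, we have $\gd=\aleph_1$. Apply Theorem~\ref{b6} in $\bV_1$. By \ref{f5}, the $\aleph_1$ members of $D_*$ generate an ultrafilter in $\bV_2$. So $\gu=\aleph_1$.

Counting names gives $2^{\aleph_0}\le\mu$. By $(\boxplus)$ and \ref{g1}, any ultrafilter extending $U'$ has character at least $\mu$. So $2^{\aleph_0}=\mu$, which proves (a). Clause (b) is Theorem~\ref{g2}.

For (c), let $D$ be a $P$-point in $\bV_2$.

\smallskip\noindent\textbf{Case 1}: There is in $\bV_1$ a sequence of pairwise disjoint finite sets $J_n$ such that $\bigcup_{n\in A}J_n\in D$ for all $A\in U$.

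Then $D'=\{A\subseteq\omega:\bigcup_{n\in A}J_n\in D\}$ is an ultrafilter extending $U$, and it is a Rudin--Keisler image of $D$. By \ref{g1}, $\chi(D)\ge\chi(D')\ge\kappa$.

\smallskip\noindent\textbf{Case 2}: There is no such sequence.

Choose $p$ in the generic filter forcing that $\dot D$ is a $P$-point for which Case~2 holds. In $\bV_1$ define the ideal
\[I=\{A\subseteq\omega:p\Vdash A\notin\dot D\}.\]

The ideal $I$ is a $P$-ideal. Indeed, given $A_j\in I$, there is a name $\dot f$ such that $p$ forces $\bigcup_j(A_j\setminus\dot f(j))\notin\dot D$. Take $g\in\bV_1$ that is forced to dominate $\dot f$ almost everywhere. Then $\bigcup_j(A_j\setminus g(j))\in I$, because it is forced to be covered by the previous set and finitely many $A_j$.

The ideal $I$ is orthogonal to $U$. Indeed, let $\langle J_n:n<\omega\rangle\in\bV_1$ be a sequence of pairwise disjoint finite sets. By the ccc there are countably many $A\in U$ such that $p$ forces $\bigcup_{n\in A}J_n\notin\dot D$ for one of them. If $K\in U$ is a pseudo-intersection of these sets, then $\bigcup_{n\in K}J_n\in I$.

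Since $D\cap I=\emptyset$, it follows from $(\boxplus)$ and \ref{g1} that $\chi(D)\ge\mu\ge\kappa$.
\renewcommand{\qedsymbol}{$\square_{\ref{main}}$}
\end{proof}

\end{document}
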